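\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[boxed,linesnumbered,noend,noline]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\mad}{m_{\mathrm{ad}}}
\newcommand{\mcount}{m_{\mathrm{count}}}

\begin{document}

\title{Adaptive group testing meets the counting bound up to one test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group testing, $k$ infected individuals among $n$ are to be identified by testing pools. Every procedure that never errs needs at least $\lceil\log_2\binom nk\rceil$ tests. Hwang (1972) came within $k-1$ tests of this counting bound, and the best general guarantee since then, due to Allemann (2013), still exceeds it by about $0.187k$. We show that no loss proportional to $k$ is necessary. For every $\theta<1/2$, all large $n$ and all $k\le n^\theta$, the worst-case number of noiseless adaptive tests is the counting bound or one more, and for almost all $n$ it is exactly the counting bound. To our knowledge, a gap of one test was known only for $k\le3$. For every $k=o(n)$ the gap is $o(k)+O(1)$. At constant prevalence $p$, the number of tests per individual exceeds the entropy by $O(p^{2-\eps})$, whereas the best nested procedures lose $\Theta(p)$. The algorithm passes the rounding error of the search for one infected individual on to the search for the next.
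\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}

Among $n$ individuals, $k$ carry an infection. A test can be applied to any pool of them and reports whether the pool contains somebody infected. Ever since Dorfman \cite{Dorfman}, the basic question has been how few tests reveal who is infected. There are $\binom nk$ possibilities, and $m$ tests have $2^m$ sequences of outcomes. Hence a procedure that never errs needs at least
\begin{equation}\label{count}
\mcount(n,k)=\Big\lceil\log_2\binom nk\Big\rceil
\end{equation}
tests. This \emph{counting bound} is the yardstick of the subject \cite{AJS,DuHwang}. Gebhard, Johnson, Loick and Rolvien \cite{GJLR}, for instance, express their guarantees for noisy tests as multiples of its leading term. Their starting point is that noiseless adaptive tests come within $O(k)$ of it.

In this paper we return to that starting point. Let $\mad(n,k)$ be the least number of noiseless adaptive tests that identify the infected set in the worst case. Determining $\mad(n,k)$ is the classical problem of combinatorial group testing \cite{DuHwang}. We solve it, up to a single test, for all $k\le n^{1/2-\eps}$.

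\subsection{Related work}

\subsubsection{The leading constant}
For $k\sim n^\theta$ with $0<\theta<1$, Hwang's algorithm \cite{Hwang} gives $\mad=(1+o(1))\mcount$. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{Optimal} showed that non-adaptive tests with a vanishing error probability achieve the same precisely when $\theta\le\log2/(1+\log2)$. For noisy tests on the constant column design, the guarantees of \cite{GJLR} have since been sharpened to exact thresholds by Chen and Scarlett \cite{ChenScarlett} and by Coja-Oghlan et al.\ \cite{SPEX}. All these results determine a number of tests up to a factor $1+o(1)$.

\subsubsection{The additive gap}
Hwang \cite{Hwang} proved that $\mad-\mcount\le k-1$. Allemann \cite{Allemann} lowered this to $0.255k+\frac12\log_2k+5.5$ for $n\ge2k$, and replaced $0.255$ by $0.187$ for $n\ge38k$.

Sharper results concern very small $k$. The gap is at most one for $k=2$ \cite{CHL} and for $k=3$ \cite{CHW}. For $k=2$, Deppe and Lebedev \cite{DL} showed that the largest population that can be handled with a given number of tests is asymptotic to what \eqref{count} allows. We know of no such result for any larger $k$.

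A loss proportional to the number of infected individuals also appears when everyone is infected independently with probability $p$. Let $h_2$ denote the binary entropy in bits. As $p\to0$, the optimal nested procedures of Sobel and Groll \cite{SG} use $h_2(p)+\Theta(p)$ tests per individual \cite{ZP}; see also \cite{Aldridge}.

\subsubsection{Earlier ideas that we use}
Searching for the first infected individual of a list goes back to \cite{SG,Hwang}. The idea of letting one test serve two searches is due to Chang and Hwang \cite{CH}. They proved that two disjoint sets of sizes $N$ and $N'$, each containing exactly one infected individual, can be resolved with $\lceil\log_2NN'\rceil$ tests. Our Lemma~\ref{lem_equal} is a relative of their theorem. Their result does not apply directly here, because our pools may contain several infected individuals and the possibilities have unequal weights. Carrying fractions of a bit from one symbol to the next is the principle of arithmetic coding.

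\subsection{Contribution}

We prove that, for every $\eps>0$,
\[
\mad(n,k)\le\Big\lceil\log_2\binom nk+O\Big(k\big(k/n+n^{-1/2}\big)^{1-\eps}\Big)\Big\rceil .
\]
The error term tends to zero when $k\le n^\theta$ with $\theta<1/2$ and $\eps$ is small enough. It is $o(k)$ whenever $k=o(n)$. The formal statements are Theorem~\ref{thm_main} and Corollary~\ref{cor_sparse}. The proof is constructive and self-contained.

The result has two limitations. It concerns noiseless adaptive tests, and so it does not improve the noisy non-adaptive bounds of \cite{GJLR,ChenScarlett,SPEX}. Moreover, for $k\ge\sqrt n$ it bounds the gap by $(k^2/n)\,n^{o(1)}$, and we do not know the true order in that range.

\subsection{Test design and notation}

Exactly $k$ of the $n$ individuals are infected, and $k$ is known. A test is positive if and only if its pool contains an infected individual. Each pool may depend on all earlier results. An algorithm must be correct for every infected set, and it is charged for its longest run. We write $[N]=\{1,\dots,N\}$. Logarithms without a subscript are natural.

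\section{Main results}

We first state the bound and its consequence for the sparse regime. Section~\ref{sec_comb} describes the algorithm, and Section~\ref{sec_regimes} treats fixed $k$ and constant prevalence.

\subsection{Bounds for adaptive group testing}

\begin{theorem}\label{thm_main}
For every $\eps\in(0,1)$ there is a constant $C=C(\eps)$ such that for all $1\le k\le n/2$,
\[
\Big\lceil\log_2\binom nk\Big\rceil\le\mad(n,k)\le
\Big\lceil\log_2\binom nk+Ck\Big(\frac kn+\frac1{\sqrt n}\Big)^{1-\eps}\Big\rceil .
\]
\end{theorem}

The proof can be found in Appendix~\ref{sec_main}.

\begin{corollary}[Sparse regime]\label{cor_sparse}
Let $0<\theta<1/2$. There is $\gamma>0$ such that the following hold for all large $n$ and all $1\le k\le n^\theta$.
\begin{enumerate}
\item[(i)] We have $\mcount(n,k)\le\mad(n,k)\le\mcount(n,k)+1$.
\item[(ii)] If $\log_2\binom nk\le\mcount(n,k)-n^{-\gamma}$, then $\mad(n,k)=\mcount(n,k)$.
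\item[(iii)] For all but $O(k+n^{1-\gamma})$ integers $n'\in[n,2n]$ we have $\mad(n',k)=\mcount(n',k)$.
\end{enumerate}
\end{corollary}

The counting bound is not always attained. For example, $\mcount(6,2)=4$, but every first test has an outcome that leaves at least $9$ of the $15$ possibilities.

\subsection{The combinatorics of the algorithm}\label{sec_comb}

To match \eqref{count}, every test has to split the remaining possibilities almost exactly in half. This is easy while we look for the first infected individual of a long list, since the tested initial segment can be adjusted finely. It becomes impossible when only a few candidates are left. With three candidates, one outcome retains two thirds of the possibilities. Searches that treat one infected individual at a time pay such a rounding error $k$ times.

A second search can absorb this error. Suppose that two pools of sizes $3$ and $5$ each contain exactly one infected individual. Separate searches take $2+3$ tests. Instead, test the first members of both pools together.
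\begin{itemize}
\item A negative result leaves $2\cdot4$ possibilities, which three tests resolve.
\item After a positive result, test the first member of the second pool. Either four or three possibilities remain, and two more tests suffice.
\end{itemize}
So four tests are enough in all cases.

Our algorithm uses this effect throughout. It maintains a list of unclassified individuals, together with an initial segment, the \emph{pool}, that is known to contain an infected individual. Let $X$ be the position of the first infected individual in the pool, and $Y$ the position of the first infected individual after the pool. Testing an initial segment of the pool together with an initial segment of the rest answers a question of the form
\begin{equation}\label{question}
\text{``Is }X\le x\text{ or }Y\le y\text{?''}
\end{equation}
This holds however many further infected individuals the segments contain.

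\medskip
\begin{algorithm}[H]
Put all individuals on the list, and let the pool be the whole list.\\
If only one infected individual remains, find it by binary search in the pool and stop.\\
Shorten the pool by testing initial segments of it.\\
Ask questions of the form \eqref{question} until $X$ is known and $Y$ is confined to an interval.\\
Remove the individual $X$ and everyone shown to be healthy. Make the interval of $Y$ the new pool, or the whole list if $Y$ has no upper bound. Return to line 2.
\caption{The carried search}
\end{algorithm}
\medskip

The work lies in line 4. There $Y$ has many possible values and serves to fine-tune the tests, but each use of $Y$ narrows its range and spoils later fine-tuning. We need to determine $X$ while using $Y$ so sparingly that the total loss is little more than the weight of a single value of $Y$.

Two devices achieve this. While $X$ has many candidates, we ask several questions about $X$ before spending any question on $Y$ alone (Proposition~\ref{prop_game}). Once $X$ has boundedly many candidates, we follow an exact pattern governed by the powers of two modulo their number (Lemma~\ref{lem_equal}).

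\subsection{Applying the results to standard regimes}\label{sec_regimes}

For fixed $k$, let $n_m(k)$ be the largest $n$ with $\mad(n,k)\le m$. The following extends the asymptotic result of \cite{DL} from $k=2$ to every $k$.

\begin{corollary}[Fixed number of infected individuals]\label{cor_fixed}
For every fixed $k$ we have $n_m(k)\sim(k!\,2^m)^{1/k}$ as $m\to\infty$.
\end{corollary}

At constant prevalence, the excess over the entropy is almost quadratic in $p$.

\begin{corollary}[Constant prevalence]\label{cor_linear}
For every $\eps\in(0,1)$, every $p\in(0,1/2)$ and $C=C(\eps)$ as in Theorem~\ref{thm_main}, the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] We have $\mad(n,\lfloor pn\rfloor)\le(h_2(p)+Cp^{2-\eps}+o(1))n$.
\item[(ii)] If individuals are infected independently with probability $p$, there is an algorithm that never errs and uses at most $(h_2(p)+Cp^{2-\eps}+o(1))n$ tests in expectation.
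\end{enumerate}
\end{corollary}

In particular, for every sufficiently small $p$, the excess of the best nested procedure over the entropy is larger than necessary by a factor of at least $p^{-1+o(1)}$.

\appendix
\section*{Appendix}

Appendix~\ref{sec_ground} abstracts line 4 of the algorithm into a game and solves it for equal weights. Appendix~\ref{sec_game} treats unequal weights. Appendix~\ref{sec_main} proves Theorem~\ref{thm_main}, and Appendix~\ref{sec_cor} proves the corollaries.

\section{Groundwork}\label{sec_ground}

Consider $N$ \emph{columns} with weights $\alpha_1,\dots,\alpha_N>0$. A \emph{region} is a set $R\subseteq[N]\times\mathbb R$. A \emph{question} is a pair $(x,y)\in\{0,\dots,N\}\times\mathbb R$. It splits $R$ into
\[
R^+=\{(X,Y)\in R:\ X\le x\text{ or }Y\le y\},\qquad R^-=R\setminus R^+ .
\]
The number $B$ in the next definition is a budget, which every question halves.

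\begin{definition}\label{def_solv}
For real $B>0$, the \emph{$B$-solvable} regions are generated by the following rules.
\begin{enumerate}
\item[(S1)] $R$ is $B$-solvable if it is empty, or if $R\subseteq\{x\}\times(u,u+h]$ with $\alpha_x(h+1)\le B$.
\item[(S2)] $R$ is $B$-solvable if some question splits it into two $B/2$-solvable regions.
\end{enumerate}
\end{definition}

The term $+1$ in (S1) will pay for rounding $Y$ to whole individuals.

Solvability is preserved when we pass to a subset, translate vertically, increase $B$ or decrease the weights. It is unaffected when $B$ and all weights are multiplied by the same number. Only the weights of columns that meet $R$ matter.

A \emph{box} is a region $I\times(u,u+h]$, where $I$ is an interval of columns. We call $h$ its height, and a box of height $h\le0$ is empty. Throughout Appendices~\ref{sec_ground} and~\ref{sec_game} we fix $\delta\in(0,1/2)$.

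\begin{lemma}\label{lem_equal}
For every $N\ge1$ there is $A_N\ge1$, depending only on $N$ and $\delta$, with the following property. If all weights are at most $1$, then every box with $N$ columns and height at most $B/N-A_NB^\delta$ is $B$-solvable.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=1$ take $A_1=1$. If the height $h$ is positive, then $B>1$, so $h+1\le B-B^\delta+1\le B$ and (S1) applies.

For even $N$ take $A_N=A_{N/2}$ and ask whether $X$ lies in the first half of the columns. Both parts are $B/2$-solvable by induction.

Now let $N\ge3$ be odd. Choose $r\ge1$ with $2^r\equiv1\pmod N$, and set
\[
A_N=\frac{rA_{N-1}}{1-2^{-r\delta}} .
\]
For $B\le1$ the box is empty. By a second induction we may therefore assume the claim for $N$ columns and budget $B/2^r$.

For $0\le i\le r$ let $B_i=B/2^i$, and let $j_i\in[N-1]$ satisfy $j_i\equiv-2^i\pmod N$. Define
\[
u_i=\frac{N-j_i}{N}B_i,\qquad v_i=\frac{j_i}{N(N-1)}B_i,\qquad
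\omega_i=(A_N-iA_{N-1})B^\delta ,
\]
and
\[
R_i=\big(\{1\}\times(0,u_i-\omega_i]\big)\cup\big(\{2,\dots,N\}\times(0,v_i-\omega_i]\big).
\]
Since $1\le j_i\le N-1$, we have $v_i\le u_i$.

As $j_0=j_r=N-1$, the region $R_0$ is the box to be solved, and $R_r$ is a box of height
\[
B_r/N-\omega_r=B_r/N-A_NB_r^\delta .
\]
So $R_r$ is $B_r$-solvable. It remains to show that $R_i$ is $B_i$-solvable whenever $R_{i+1}$ is $B_{i+1}$-solvable. Note that $\omega_i-\omega_{i+1}=A_{N-1}B^\delta\ge A_{N-1}B_{i+1}^\delta$.

\emph{Case $j_i>N/2$.} Here $j_{i+1}=2j_i-N$, so $u_{i+1}=u_i$ and $v_{i+1}=v_i-B_{i+1}/(N-1)$. Ask $(1,v_{i+1}-\omega_{i+1})$. The positive part lies in $R_{i+1}$. The negative part lies in a box with $N-1$ columns and height
\[
(v_i-\omega_i)-(v_{i+1}-\omega_{i+1})\le\frac{B_{i+1}}{N-1}-A_{N-1}B_{i+1}^\delta ,
\]
which is $B_{i+1}$-solvable.

\emph{Case $j_i<N/2$.} Here $j_{i+1}=2j_i$, so $v_{i+1}=v_i$ and $u_{i+1}=u_i-B_{i+1}$. Ask $(0,u_{i+1}-\omega_{i+1})$. The positive part again lies in $R_{i+1}$. Because
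\[
u_{i+1}-\omega_{i+1}\ge v_{i+1}-\omega_{i+1}\ge v_i-\omega_i,
\]
the negative part meets column $1$ only. Its height is at most $B_{i+1}-B_{i+1}^\delta$, so it is $B_{i+1}$-solvable.
\end{proof}

\section{The game with unequal weights}\label{sec_game}

The constants $A_N$ grow with $N$. The next proposition removes this dependence and allows slowly varying weights. Choose an integer $J\ge1$ such that
\begin{equation}\label{eq_J}
\frac{2J\,2^{-J\delta}}{2^\delta-1}\le1-2^{-\delta},
\end{equation}
and put
\[
N_0=J2^{J+2},\qquad A=2\max_{N\le N_0}A_N .
\]
These constants depend on $\delta$ only.

\begin{proposition}\label{prop_game}
Let $a_1,\dots,a_N\in[1/2,1]$ satisfy $\alpha_x\le a_{x'}$ whenever $|x-x'|<N_0$. Write $a(I)=\sum_{x\in I}a_x$. Then every box with columns $I$ and height at most $B/a(I)-AB^\delta$ is $B$-solvable.
\end{proposition}

\begin{proof}
For $B\le1$ we have $B/a(I)\le2B\le AB^\delta$, so the box is empty. By induction we may assume the claim for all budgets at most $B/2$.

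Suppose first that $|I|\le N_0$, and let $c=\min_{x\in I}a_x\in[1/2,1]$. All weights $\alpha_x$ with $x\in I$ are at most $c$. The height is at most
\[
\frac{B}{c|I|}-AB^\delta\le\frac{B/c}{|I|}-A_{|I|}(B/c)^\delta .
\]
So Lemma~\ref{lem_equal} applies after we divide the weights and the budget by $c$.

From now on let $|I|>N_0$. Put
\[
a=a(I)>J2^{J+1},\qquad H=B/a,\qquad \omega=AB^\delta,\qquad \omega'=(1-2^{-\delta})\omega .
\]
We have to solve $I\times(0,H-\omega]$.

\medskip\noindent\emph{Step 1: $J$ questions that use disjoint sets of columns.}
Set $w_0=a$. Working from the right end of $I$ to the left, choose consecutive intervals of columns $G_1,\dots,G_J$. Each $G_i$ is the shortest one with $w_i:=a(G_i)\ge w_{i-1}/2$.

Then $w_i<w_{i-1}/2+1$, and hence $w_i<2^{-i}a+2$. It follows that
\[
\sum_{i=1}^Jw_i<a-2^{-J}a+2J<a .
\]
Thus the intervals fit into $I$, and a non-empty interval $G_0$ remains on the left.

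Define $y_i=H-B/(2^iw_i)$. The numbers $2^iw_i$ are non-decreasing and at least $a$, so
\[
0\le y_1\le\dots\le y_J<H .
\]
Let $x_i$ be the column immediately to the left of $G_i$. Ask $(x_i,y_i-\omega')$ for $i=1,\dots,J$, stopping at the first negative answer.

Suppose that the first negative answer is the $i$-th. For $l<i$, the earlier positive answers have confined the columns $G_l$ to $Y\le y_l-\omega'\le y_i-\omega'$. So the remaining region lies in $G_i\times(y_i-\omega',H-\omega]$. The height of this box is
\[
\frac{B}{2^iw_i}-2^{-\delta}\omega\le\frac{B/2^i}{w_i}-A(B/2^i)^\delta ,
\]
and so it is $B/2^i$-solvable by induction.

Suppose instead that all $J$ answers are positive. Define $z(x)=H$ for $x\in G_0$, and $z(x)=y_i$ for $x\in G_i$. Then $z$ is non-increasing on $I$, and the remaining region lies in
\[
R=\{(x,y):\ x\in I,\ 0<y\le z(x)-\omega'\}.
\]
It remains to show that $R$ is $b$-solvable for $b=B/2^J$.

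\medskip\noindent\emph{Step 2: questions about $Y$ alone.}
Consider the staircase $D=\{(x,y):x\in I,\ 0<y\le z(x)\}$, and measure area by giving column $x$ the width $a_x$. The area of $D$ is
\[
aH-\sum_{i=1}^Jw_i(H-y_i)=B-\sum_{i=1}^JB/2^i=b .
\]
A \emph{slab} is an interval $(u,v]\subseteq(0,H]$, and its area is that of $D\cap(I\times(u,v])$. Since $G_0\ne\emptyset$, the area of a slab is at least half its length.

Build a binary tree of slabs with root $(0,H]$. A slab is split into two slabs of equal area if its area exceeds $1$ and it contains some $y_i$ in its interior. Otherwise it is a leaf. The tree is finite, and a slab at depth $i$ has area $b/2^i$. At most $J$ slabs are split at each depth, so every depth has at most $2J$ leaves.

Give a leaf $\ell$ of length $H_\ell$ and area $b_\ell$ the \emph{loss}
\[
\lambda_\ell=\min\{H_\ell,Ab_\ell^\delta\}.
\]
If $b_\ell\le1$, then $H_\ell\le2b_\ell\le Ab_\ell^\delta$, so that $\lambda_\ell=H_\ell$. By \eqref{eq_J}, the total loss satisfies
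\begin{equation}\label{eq_loss}
\sum_\ell\lambda_\ell\le\frac{2J}{2^\delta-1}Ab^\delta
=\frac{2J\,2^{-J\delta}}{2^\delta-1}\,\omega\le\omega'.
\end{equation}
The first inequality also covers the case in which the root is a leaf.

Shorten each leaf $\ell$ by $\lambda_\ell$. Stack the shortened intervals $\ell'$ in their original order, starting from $0$. By \eqref{eq_loss} they cover $(0,H-\omega']$, which contains all second coordinates of $R$. Follow the tree, asking at each inner node on which side of the corresponding boundary of the stack $Y$ lies. On reaching the leaf $\ell$, the budget is exactly $b_\ell$, and the remaining region is $R\cap(I\times\ell')$.

If $\lambda_\ell=H_\ell$, this region is empty. Otherwise $b_\ell>1$, so $\ell=(u,v]$ has no $y_i$ in its interior. Hence $I_\ell=\{x\in I:z(x)>u\}$ is an interval with $a(I_\ell)H_\ell=b_\ell$.

By \eqref{eq_loss},the lower endpoint of $\ell'$ is at least $u-\omega'$. So every $(x,y)\in R$ with $y\in\ell'$ satisfies $z(x)\ge y+\omega'>u$, that is, $x\in I_\ell$. The remaining region therefore lies in a box with columns $I_\ell$ and height
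\[
H_\ell-\lambda_\ell=b_\ell/a(I_\ell)-Ab_\ell^\delta .
\]
Since $b_\ell\le B/2$, it is $b_\ell$-solvable by induction.
\end{proof}

\section{Proof of the main bound, Theorem~\ref{thm_main}}\label{sec_main}

The lower bound is \eqref{count}. For the upper bound we replace the number of remaining possibilities by a slightly larger weight, and show that one test per halving of this weight suffices.

Fix $\eps\in(0,1)$ and $k$. Put $\delta=\eps/2$, and take $N_0$ and $A$ from Appendix~\ref{sec_game}. Choose $C_1$ with $11A(1+C_1)^\delta\le C_1$, and set
\[
K=82(1+3N_0)(1+C_1).
\]
All these constants depend on $\eps$ only. For real $s\ge0$ and integers $d\ge1$ define
\begin{gather*}
\nu(s)=\max\big\{1,\min\{\sqrt s,\ s/k\}\big\},\qquad \eta(s)=\nu(s)^{-(1-\eps)},\\
g(s)=\int_0^s(1+K\eta(u))\,du,\qquad f_d(s)=\frac{g(s)^{d-1}}{(d-1)!},
\end{gather*}
where $f_1\equiv1$. For integers $s\ge0$ let $F_d(s)=\sum_{j=0}^{s-1}f_d(j)$.

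\begin{lemma}\label{lem_f}
Each $f_d$ is non-decreasing. Moreover, for $1\le d\le k$ and integers $s\ge1$ and $x,y\ge0$:
\begin{enumerate}
\item[(i)] $f_d(s-x)\ge(1-x/s)^{d-1}f_d(s)\ge(1-kx/s)f_d(s)$ if $x\le s$;
\item[(ii)] $f_d(s-x-y)f_d(s)\le f_d(s-x)f_d(s-y)$ if $x+y\le s$;
\item[(iii)] $F_d(s)\le f_{d+1}(s)/(1+K\eta(s))$;
\item[(iv)] $f_d(j)\ge1$ for all integers $j\ge d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is non-increasing, $g$ is increasing and concave with $g(0)=0$. Therefore $g(s-x)\ge(1-x/s)g(s)$, which gives (i) by Bernoulli's inequality. Concavity of $\log g$ gives (ii).

For (iii), use that $g'\ge1+K\eta(s)$ on $(0,s)$:
\[
F_d(s)\le\int_0^sf_d(u)\,du\le\frac1{1+K\eta(s)}\int_0^sf_d(u)g'(u)\,du=\frac{f_{d+1}(s)}{1+K\eta(s)} .
\]
Finally, $g(j)\ge j$ yields $f_d(j)\ge\binom j{d-1}$, which gives (iv).
\end{proof}

An \emph{instance} $(d,n,N)$ is a list of $n$ individuals of whom exactly $d\ge1$ are infected, including at least one of the first $N$. These $N$ individuals form the \emph{pool}. The \emph{weight} of the instance is
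\[
W(d,n,N)=\sum_{x=1}^Nf_d(n-x).
\]
Since $n\ge d$, every instance with $d\le k$ has weight at least $1$, by Lemma~\ref{lem_f}(iv).

\begin{proposition}\label{prop_inst}
Let $1\le d\le k$ and let $t$ be an integer. An instance with $W(d,n,N)\le2^t$ can be solved with at most $t$ tests.
\end{proposition}

We prove this by induction on $d$, using the next two lemmas. In both, a \emph{step} uses at most one test and lowers $t$ by one. For an instance $(d,n,N)$ we abbreviate
\[
s=n-1,\qquad \nu=\nu(s),\qquad \eta=\eta(s),\qquad W=W(d,n,N).
\]
Note that $1/\nu\le\eta\le1$.

\begin{lemma}[Shortening the pool]\label{lem_short}
Let $2\le d\le k$ and $W\le2^t$. After finitely many steps we reach an instance with the same $d$ which, in terms of its own parameters and the current value of $t$, satisfies
\begin{equation}\label{eq_short}
W\le(1+40/\nu)2^t\qquad\text{and}\qquad N=1\ \text{ or }\ 2\le N\le\nu/4 .
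\end{equation}
\end{lemma}

\begin{proof}
The first infected individual has position at most $n-d+1$. So we may assume $N\le n-d+1$, and the steps below preserve this. Write $f=f_d(s)$ for the first summand of $W$. We maintain the two inequalities
\begin{equation}\label{eq_inv}
W-f\le2^t,\qquad W\le(1+40/\nu)2^t ,
\end{equation}
which hold initially.

As long as $N\ge2$ and $2^t>\nu f/20$, choose the largest $x\in[N]$ with $W(d,n,x)-f\le2^{t-1}$, and test the first $x$ individuals. Use primes for the parameters of the new instance.
\begin{itemize}
\item A positive result leaves $(d,n,x)$, and $W'-f'\le2^{t-1}$ by the choice of $x$.
\item A negative result implies $x<N$ and leaves $(d,n-x,N-x)$. By the maximality of $x$,
\[
W'-f'=W-W(d,n,x+1)\le(2^t+f)-(2^{t-1}+f)=2^{t-1}.
\]
\end{itemize}
In either case $\nu'f'\le\nu f<40\cdot2^{t-1}$. So $W'\le2^{t-1}+f'\le(1+40/\nu')2^{t-1}$, and \eqref{eq_inv} is preserved. The process stops because $\nu f\ge1$.

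Suppose that it stops with $N\ge2$. Then $W-f\le2^t\le\nu f/20$. Moreover $s\ge d$, so Lemma~\ref{lem_f}(i) gives
\[
W-f\ge f_d(s-1)\ge(1-1/d)^{d-1}f\ge f/\mathrm e .
\]
Hence $\nu\ge20/\mathrm e>7$, and in particular $\nu\le s/k$. If $N>\nu/4$, then Lemma~\ref{lem_f}(i) would give
\[
W-f\ge\sum_{j=1}^{\lfloor\nu/4\rfloor}f_d(s-j)\ge\frac34\cdot\frac\nu8\,f>\frac{\nu f}{20},
\]
a contradiction.
\end{proof}

\begin{lemma}[Carrying]\label{lem_carry}
Let $2\le d\le k$, and suppose that \eqref{eq_short} holds. After finitely many steps we have identified one infected individual and reached an instance with $d-1$ infected individuals whose weight is at most $2^t$, for the current value of $t$.
\end{lemma}

\begin{proof}
If $N=1$, the first individual is infected, and the others form the instance $(d-1,s,s)$. By Lemma~\ref{lem_f}(iii) and $K\ge40$, its weight is
\[
F_{d-1}(s)\le W/(1+K\eta)\le2^t .
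\]

Now let $2\le N\le\nu/4$. Then $8\le\nu\le\min\{\sqrt s,s/k\}$. Write $\varphi=f_{d-1}$ and $V=F_{d-1}(s)$.

Let $X\in[N]$ be the position of the first infected individual in the pool. Number the individuals after the pool $1,\dots,n-N$. Let $Y$ be the number of the first infected one among them, with $Y=\infty$ if there is none. We call the possible values $1,\dots,n-N,\infty$ of $Y$ \emph{rows}.

\medskip\noindent\emph{Weights of the columns.}
For $x\in[N]$ put
\[
\alpha_x=\frac{\varphi(s-x+1)}{\varphi(s)},\qquad a_x=\alpha_{\max\{1,\,x-N_0\}} .
\]
By Lemma~\ref{lem_f}(i), we have $1=\alpha_1\ge\dots\ge\alpha_N\ge3/4$ and
\[
\alpha_x-\alpha_{x+1}\le\frac{k}{s-x+1}\le\frac2\nu .
\]
So the hypothesis of Proposition~\ref{prop_game} holds, and
\begin{equation}\label{eq_a}
a_x\le\alpha_x+2N_0/\nu\le(1+3N_0/\nu)\alpha_x .
\end{equation}

\medskip\noindent\emph{Weights of the rows.}
Put
\[
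\beta_y=\varphi(s-y)\quad(1\le y\le n-N),\qquad
\beta_\infty=\sum_{y=n-N+1}^s\varphi(s-y)=F_{d-1}(N-1).
\]
These weights sum to $V$. By Lemma~\ref{lem_f}(i),
\[
V\ge\sum_{y=1}^{\lfloor\nu/4\rfloor}\varphi(s-y)\ge\frac{3\nu}{32}\varphi(s),
\]
so every finite row has weight at most $11V/\nu$. Since $\varphi$ is non-decreasing, we also have $\beta_\infty\le V(N-1)/s\le V/\nu$. Thus all rows have weight at most
\[
U=11V/\nu .
\]
Represent row $y$ by the point $p_y=U^{-1}\sum_{y'\le y}\beta_{y'}$. Then $(X,p_Y)$ lies in the box $[N]\times(0,h_0]$, where $h_0=V/U=\nu/11$.

\medskip\noindent\emph{This box is $2^t/U$-solvable.}
Let $a=a([N])$ and $B_0=ah_0(1+C_1\eta)$. Since $B_0\le(1+C_1)\nu^2$, the choice of $C_1$ gives
\[
AB_0^\delta\le A(1+C_1)^\delta\nu^{\eps}\le C_1\nu^\eps/11=C_1\eta h_0 .
\]
Hence $h_0\le B_0/a-AB_0^\delta$, and the box is $B_0$-solvable by Proposition~\ref{prop_game}. It remains to check that $UB_0\le2^t$.

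By Lemma~\ref{lem_f}(iii), we have $V\le f_d(s)/(1+K\eta)$. By the concavity of $g$ and $N\le\nu/4\le\sqrt s/4$,
\[
\alpha_xf_d(s)=f_d(n-x)\,\frac{g(s)}{g(s-x+1)}\le f_d(n-x)\,\frac{s}{s-N}\le(1+1/\nu)f_d(n-x).
\]
Sum over $x$ and use \eqref{eq_a}, \eqref{eq_short} and $1/\nu\le\eta\le1$. We obtain
\[
UB_0=aV(1+C_1\eta)\le\frac{(1+3N_0\eta)(1+\eta)(1+40\eta)(1+C_1\eta)}{1+K\eta}\,2^t\le2^t ,
\]
by the choice of $K$.

\medskip\noindent\emph{Playing the game with tests.}
A question $(x,y)$ asks whether $X\le x$ or $p_Y\le y$. If $y\ge p_\infty$, the answer is yes and no test is needed. Otherwise the rows $y'$ with $p_{y'}\le y$ form an initial segment of the finite rows. We test their individuals together with the first $x$ individuals of the pool, and the result answers the question. So every question is a step, and the budget in the game always equals $2^t/U$.

The game ends with rule (S1). At that point we know that $X=x$ and $p_Y\in(u,u+h]$, where $\alpha_x(h+1)\le2^t/U$. The rows represented in $(u,u+h]$ are consecutive, say those with $y_0<y\le y_1$, where $0\le y_0\le n-N$ and possibly $y_1=\infty$. Since each row has weight at most $U$, their total weight is at most $(h+1)U$.

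Individual $x$ of the pool is infected. Its predecessors in the pool are healthy, and so are the first $y_0$ individuals after the pool. Remove all of these. This leaves $n-x-y_0$ individuals, exactly $d-1$ of whom are infected.
\begin{itemize}
\item If $y_1<\infty$, move the individuals of the rows $y_0+1,\dots,y_1$ to the front and make them the pool. Put $y^*=y_1$.
\item If $y_1=\infty$, make the whole remaining list the pool. Put $y^*=n-x$.
\end{itemize}
In both cases the new pool contains an infected individual. By Lemma~\ref{lem_f}(ii), the weight of the new instance is
\[
\sum_{y=y_0+1}^{y^*}\varphi(n-x-y)\le\alpha_x\sum_{y=y_0+1}^{y^*}\varphi(s-y)\le\alpha_x(h+1)U\le2^t . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_inst}]
For $d=1$ the weight is $N$, and binary search uses at most $\lceil\log_2N\rceil\le t$ tests.

For $d\ge2$, apply Lemmas~\ref{lem_short} and~\ref{lem_carry}. After some number $j$ of steps we reach an instance with $d-1$ infected individuals and weight at most $2^{t-j}$. This weight is at least $1$, so $j\le t$. By induction, $t-j$ further tests suffice.
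\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The original problem is the instance $(k,n,n)$. By Lemma~\ref{lem_f}(iii), its weight is $F_k(n)\le g(n)^k/k!$. Proposition~\ref{prop_inst} therefore yields
\[
\mad(n,k)\le\big\lceil\log_2\big(g(n)^k/k!\big)\big\rceil .
\]
Write $\rho=k/n+n^{-1/2}$. Since $\eta(u)\le u^{-(1-\eps)/2}+(k/u)^{1-\eps}$ for $u>0$, integration gives
\[
g(n)\le n\Big(1+\frac{3K}\eps\rho^{1-\eps}\Big).
\]
For $k\le n/2$ we also have
\[
\frac{n^k}{k!}=\binom nk\prod_{i<k}(1-i/n)^{-1}\le\binom nk\exp(2k^2/n),
\]
and $k/n\le\rho^{1-\eps}$. The theorem follows with $C=(3K/\eps+2)/\log2$.
\end{proof}

\section{Proofs of the corollaries}\label{sec_cor}

\begin{proof}[Proof of Corollary~\ref{cor_sparse}]
Choose $\eps,\gamma>0$ with $\theta+\gamma<(1-\eps)/2$. Let $n$ be large, $k\le n^\theta$ and $n'\in[n,2n]$. Then the error term of Theorem~\ref{thm_main} at $(n',k)$ is at most $n^{-\gamma}$. This gives (i) and (ii).

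For (iii), let $L(n')=\log_2\binom{n'}k$. An exceptional $n'$ satisfies $L(n')\in(t-n^{-\gamma},t]$ for some integer $t$. Since $L(2n)-L(n)\le2k$, at most $2k+2$ integers $t$ can occur. Moreover,
\[
L(n')-L(n'-1)=\log_2\frac{n'}{n'-k}\ge\frac k{2n} ,
\]
so each $t$ accounts for at most $1+2n^{1-\gamma}/k$ values of $n'$. The total is $O(k+n^{1-\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_fixed}]
The counting bound gives $n_m(k)\le(1+o(1))(k!\,2^m)^{1/k}$. Conversely, fix $\xi\in(0,1)$ and let $n=\lfloor(1-\xi)(k!\,2^m)^{1/k}\rfloor$. Then $\log_2\binom nk\le m+k\log_2(1-\xi)$, while the error term of Theorem~\ref{thm_main} tends to zero. Hence $\mad(n,k)\le m$ for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_linear}]
Part (i) follows from Theorem~\ref{thm_main} and $\log_2\binom nk\le nh_2(k/n)$.

For (ii) we use a theorem of Hwang, Song and Du \cite{HSD}: if it is known only that \emph{at most} $k$ individuals are infected, then $\mad(n,k)+1$ tests suffice in the worst case. Run such an algorithm with $k=\lceil pn+n^{2/3}\rceil$, stopping if the results are inconsistent with every set of size at most $k$.

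If the algorithm outputs a set $\hat S$, test the complement of $\hat S$ in a single pool. Suppose that this test is negative, so that all infected individuals lie in $\hat S$. For $x\in\hat S$, the set $\hat S\setminus\{x\}$ is inconsistent with the earlier results. Hence some positive test meets $\hat S$ in $x$ alone, and $x$ is infected. Thus $\hat S$ is correct.

In all other cases, test everyone individually. This happens only when more than $k$ individuals are infected, an event of probability $o(1)$. The expected number of tests is therefore at most $\mad(n,k)+o(n)$, and Theorem~\ref{thm_main} gives the claim.
\end{proof}

\end{document}
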